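\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Peu}{\bar{P}_{\mathrm{e,u}}}
\newcommand{\Peo}{\bar{P}_{\mathrm{e,o}}}

\begin{document}
\title{Universal Decoding and Exact Random Coding Exponents\\
for Multiuser Channels with Memory}
\author{Claude}
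\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random codes that combine superposition and Marton--type binning,
with any fixed number of transmitters and messages. A receiver wishes to decode
some of the messages at the output of an unknown finite--state channel, which may
also insert and delete symbols. We give an explicit decoder, depending neither on
the channel law nor on the number of states, whose average error probability is
within a sub--exponential factor of that of the optimal, maximum likelihood (ML)
decoder, at all rates. This solves the universal decoding problem for the standard
ensembles of multiple access, interference and broadcast channels with finite--state
memory. For fixed composition codes and an ergodic state process, we also show that
the random coding exponent exists, and we express it as a limit of
finite--dimensional minimizations with explicit two--sided error bounds. A special
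case is a single--letter formula for the exact random coding exponent of Marton's
scheme on the general discrete memoryless broadcast channel.
\end{abstract}

\section{Introduction}

A decoder is universal for a family of channels if it does not depend on the channel
in use, and still achieves the random coding error exponent of the ML decoder on every
member of the family. For a single user, the subject is well understood. The maximum
mutual information (MMI) decoder is universal for memoryless channels \cite{CK11}.
Ziv \cite{Ziv85} and Lapidoth and Ziv \cite{LZ98} found a universal decoder for
finite--state channels. General constructions, which merge the decoders of a
sub--exponential family, were given by Feder and Lapidoth \cite{FL98} and, most
recently, by Elkayam and Feder \cite{EF26}.

With several users, less is known. For the memoryless multiple access channel, Liu and
Hughes \cite{LH96} gave a universally attainable exponent, which was proved to be
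ensemble--tight in \cite{SMG16}. For the memoryless broadcast channel with degraded
message sets, Averbuch and Merhav \cite{AM18} improved on K\"orner and Sgarro
\cite{KS80} by finding the exact exponents and universal decoders that attain them.
Merhav \cite{M13} allowed memory in a two--user multiple access channel, but only
relative to a restricted class of decoding metrics. For the memoryless interference
channel, Huleihel and Merhav \cite{HM17} derived lower bounds on the exponents of
decoders that know the channel, and they named the broadcast channel and binning among
the models yet to be analyzed. For Marton's broadcast scheme \cite{Marton79}, an
achievable exponent was derived by Liu, Yassaee and Verd\'u \cite{LYV19}. To the best of
our knowledge, two problems have remained open. The first is to find a universal decoder
for multiuser finite--state channels. The second is to determine the exact exponent of
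Marton's ensemble, even when the channel is known and memoryless.

The difficulty is that the competing channel inputs are not pairwise independent.
They share codewords, and under binning, they are also selected jointly. Moreover, the
ML decoder sums likelihoods over the messages that it does not need. When the codebooks
are independent, one may try to use \cite{FL98}, \cite{EF26} by regarding the other
codebooks as part of the channel. Such a rule would have to rank all possible words by
these likelihood sums for every channel in a fine grid, and it would not tell us what
the error probability is.

In this paper, we solve both problems. The contributions are the following.
\begin{enumerate}
\item An explicit decoder, based on empirical distributions of short blocks, is shown to
be universal for all finite--state channels. The ensemble may have any superposition
structure and Marton--type binning, and the receiver may want any subset of the messages.
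\item The channel may insert and delete symbols, and the number of states need not be known.
\item For almost every code in the ensemble, the guarantee holds for all these channels
simultaneously.
\item For fixed composition codes and an ergodic state process, the random coding exponent
is shown to exist. It is given, within $O((\ln\ell)/\ell)$, by a minimization over
distributions of blocks of length $\ell$.
\item For Marton's ensemble on a memoryless channel, we obtain the exact exponent in
single--letter form. It can be strictly larger than the usual bound, which treats the
other user's codeword as noise.
\end{enumerate}

The paper is organized as follows. Section 2 fixes the notation, and Section 3 defines the
channel and the ensemble. Section 4 explains the decoding metric informally. In Section 5,
we define the decoder, state the main result, and bound the error probability from above.
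Section 6 contains the matching lower bound for ML decoding, and Section 7 evaluates the
exponent. Section 8 concludes the paper. Three auxiliary proofs appear in the appendix.

\section{Notation Conventions}

Capital letters stand for random variables, lower case letters for their values, and
calligraphic letters for alphabets. Sequences are in bold face. We write
$[k]=\{1,\ldots,k\}$, and $A^c=[k]\setminus A$ for $A\subseteq[k]$. If
$\bu=(\bu_1,\ldots,\bu_k)$ is a tuple, then $\bu_A=(\bu_j)_{j\in A}$ is its restriction to
$A$. For the cardinalities $M_j$, $B_j$ and $K_j$ defined below, a set subscript means a
product, e.g., $M_A=\prod_{j\in A}M_j$, and the subscript $[k]$ is dropped.

Logarithms are natural. Information measures are subscripted by the underlying distribution,
and $D(F_{Y|X}\|W|F_X)$ is the conditional divergence. The set of $n$--sequences with empirical
distribution $P$ is $\calT(P)$. Expectation is denoted by $\bE$, the indicator function by
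$\calI\{\cdot\}$, and $\max\{x,0\}$ by $[x]_+$. We write $\alpha_n\doteq\beta_n$ if
$\ln(\alpha_n/\beta_n)=o(n)$. The standard estimates of the method of types \cite{CK11} are
used freely.

\section{Problem Formulation}

\subsection{General Setting}

There are $k$ {\it layers}. Layer $j$ carries a message $m_j$, which takes
$M_j=\lceil e^{nR_j}\rceil$ values, $R_j\ge0$, and it produces a sequence
$\bu_j\in\calU_j^n$ over a finite alphabet. The tuple $m=(m_1,\ldots,m_k)$ is uniformly
distributed. The physical channel inputs are symbol--by--symbol functions of the layers.
We absorb these functions into the channel, whose input alphabet is therefore
$\calU=\calU_1\times\cdots\times\calU_k$.

It suffices to consider one receiver at a time. Its channel has $\sigma$ states and a finite
output alphabet $\calZ$. The initial state has an arbitrary distribution $p$, independently of
the code and the messages. In state $s$ and with input $u\in\calU$, the channel emits a word
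$w$ over $\calZ$ and moves to state $s'$ with probability $W(w,s'|u,s)$. The length of $w$ is
between two known integers, $d_-$ and $d_+\ge1$, and we put $\Delta=d_+-d_-$. The receiver
observes only the concatenation $\bz$ of the $n$ emitted words. Ordinary finite--state channels
have $d_-=d_+=1$, and deletion channels have $d_-=0$, $d_+=1$. No positivity is assumed.

The receiver knows the code and wants $m_\Gamma$, where $\Gamma\subseteq[k]$ is nonempty and
$R_j>0$ for $j\in\Gamma$. If $\bu(m)$ is the channel input assigned to $m$, the optimal (ML)
decoder is
\begin{equation}
\hat{m}_\Gamma=\arg\max_{m_\Gamma}\sum_{m_{\Gamma^c}}W(\bz|\bu(m)).
\end{equation}
Its error probability, averaged over the ensemble, is denoted by $\Peo$. We seek a decoder that
does not use $W$, $p$ or $\sigma$, and whose average error probability satisfies
$\Peu\doteq\Peo$.

\subsection{The Ensemble of Codes}

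Superposition is specified by a partial order $\preceq$ on $[k]$. Layer $j$ is superimposed on
its ancestors, $\an(j)=\{a:\,a\prec j\}$. A set $A\subseteq[k]$ is an {\it upper set} if
$a\in A$ and $a\preceq j$ imply $j\in A$. Its complement is a {\it lower set}. Unions and
intersections of upper sets are upper sets.

Layer $j$ has a bin index $l_j$, which takes $B_j=\lceil e^{nr_j}\rceil$ values, $r_j\ge0$.
Its full index $i_j=(m_j,l_j)$ takes $K_j=M_jB_j$ values. For every $j$ and every
$i_{\preceq j}=(i_a)_{a\preceq j}$, a codeword $\bU_j(i_{\preceq j})$ is drawn according to a
kernel $Q_j(\bu_j|\bu_{\an(j)})$, given its ancestor codewords and conditionally independently
of all previous draws. Each $Q_j$ is invariant to a simultaneous permutation of the $n$
coordinates of all its arguments. An index tuple $i=(i_1,\ldots,i_k)$ thus points to a tuple of
codewords $\bU(i)$. We put $Q_A(\bu)=\prod_{j\in A}Q_j(\bu_j|\bu_{\an(j)})$ and $Q=Q_{[k]}$.

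The layers are partitioned into {\it clusters} $L_1,\ldots,L_t$ (typically, one per
transmitter), such that comparable layers are in the same cluster. Cluster $\tau$ has a
nonempty, permutation--invariant set $\calA_\tau$ of {\it admissible} tuples $\bu_{L_\tau}$.
A tuple $\bu$ is admissible if all its restrictions $\bu_{L_\tau}$ are. The index tuples
$i_{L_\tau}$ with given messages $m_{L_\tau}$ form a {\it product bin}. Every $i_{L_\tau}$
receives an independent {\it rank}, uniformly distributed on $[0,1]$. In each product bin, the
encoder selects the index tuple of smallest rank among those whose codewords are admissible.
If there is none, it selects the first one. This is just a uniformly random choice among the
admissible candidates. Realizing such a choice by random ranks is a device used for vector
quantizers in \cite{M17}. The code $\calC$ consists of the codewords and the ranks, and
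$\bu(m)=\bU(i)$ for the selected $i$.

The expected number of admissible candidates in a product bin is
$\Lambda_\tau=B_{L_\tau}Q_{L_\tau}(\calA_\tau)$. Define
\begin{equation}
\Lambda_A=\prod_{\tau:\,L_\tau\cap A\ne\emptyset}\Lambda_\tau,\qquad
\Lambda=\Lambda_{[k]},\qquad a_n=(2n^2)^k.
\end{equation}
We call $i_{L_\tau}$ {\it marked} if its codewords are admissible and its rank is at most
$a_n/\Lambda_\tau$. We call $i$ marked if every $i_{L_\tau}$ is marked. We assume that the bins
are large enough for covering, in the sense that for every $\tau$ and all large $n$:
\begin{enumerate}
\item[(C1)] For every upper set $A\subseteq L_\tau$ and every $\bu_{L_\tau\setminus A}$,
\[
\sum_{\bu_A}Q_A(\bu_{L_\tau})\,\calI\{\bu_{L_\tau}\in\calA_\tau\}\le\Lambda_\tau/B_A .
\]
\item[(C2)] A given product bin has no marked member with probability at most $(2/3)^{n^2}$.
\end{enumerate}
Taking $A=\emptyset$ in (C1) gives $\Lambda_\tau\ge1$. The two usual kinds of clusters satisfy
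these conditions.

\medskip\noindent
{\it Clusters without binning.} Here $B_j=1$, all tuples are admissible, and the kernels are
arbitrary permutation--invariant ones, e.g., i.i.d. Then $\Lambda_\tau=1$, and both conditions
are trivial.

\medskip\noindent
{\it Fixed composition clusters.} Here $P_\tau$ is a rational distribution of $U_{L_\tau}$,
$n$ ranges over the multiples of its denominator, and $\calA_\tau=\calT(P_\tau)$. If
$\bu_{\an(j)}$ has the type prescribed by $P_\tau$, then $Q_j(\cdot|\bu_{\an(j)})$ is uniform
over the conditional type class prescribed by $P_\tau$. Otherwise, it is uniform over
$\calU_j^n$. For a lower set $O\subseteq L_\tau$, let
\begin{equation}
\lambda(O)=H_{P_\tau}(U_O)+\sum_{j\in O}\left[r_j-H_{P_\tau}(U_j|U_{\an(j)})\right],
\end{equation}
and let $O_\tau=\{j\in L_\tau:\,r_a=0\mbox{ for all }a\preceq j\}$. We require that $O_\tau$ be
totally ordered (or empty), and that $\lambda(O)>0$ for every lower set $O\subseteq L_\tau$ that
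is not contained in $O_\tau$. These are the usual strict mutual covering inequalities. They
imply (C1) and (C2), as shown in Subsection A.1.

\section{The Basic Idea}

This section is informal. On a memoryless channel, all inputs in one conditional type class,
given the output, have the same likelihood, and so no decoder can distinguish between them.
For a single user, this leads to a universal metric: the random coding probability of the class
of the tested codeword \cite{M13}, \cite{M17}. If $G$ is the expected number of other codewords
in that class, the error probability behaves like $\min\{1,G\}$.

Now suppose that user 1 is interfered with by user 2. An input pair in the class of the
transmitted pair may differ from it in the first codeword, in the second, or in both. Let $G_1$,
$G_2$ and $G_{12}$ be the corresponding expected numbers. The pairs counted by $G_2$ carry the
correct message, so they help the receiver. What should matter is the {\it fraction} of pairs in
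the class that carry a wrong message, which suggests the metric
\begin{equation}
\rho=\frac{\max\{G_1,G_{12}\}}{\max\{1,G_1,G_2,G_{12}\}}.
\end{equation}
A ratio of expectations is suspect, since the counts are strongly dependent, and their means may
be dominated by rare codes. What saves it is the inequality $G_1G_2\le G_{12}$, or in general,
log--supermodularity of the expected counts. It provides, for each kind of error, a subset of
the layers over which the union bound is tight enough. Binning divides some of the counts by
$\Lambda_\tau$, and this preserves the inequality.

To handle memory, we permute blocks instead of letters. If a genie reveals the states at the
block boundaries, the likelihood is invariant under a subgroup of these permutations, as in the
arguments of \cite{Ziv85}, \cite{LZ98}. The subgroup has sub--exponential index, so the genie
hardly changes the counts.

\section{Main Result}

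Fix a block length $\ell\le n$ and let $b=\lfloor n/\ell\rfloor$. Cut $\bu\in\calU^n$ into blocks
$\bu[1],\ldots,\bu[b]$ of length $\ell$ and a tail $\bu[b+1]$. A {\it parsing} of $\bz$ is a
sequence of words $\by=(\by[1],\ldots,\by[b+1])$, whose concatenation is $\bz$, such that the
first $b$ words have lengths between $d_-\ell$ and $d_+\ell$. Each $\bz$ has at most
$(1+\Delta\ell)^b$ parsings. In the {\it true} parsing, $\by[v]$ is the output caused by
$\bu[v]$. We denote its law by $W(\by|\bu)$.

The permutations of $[b]$ act on $\bu$ and $\by$ by rearranging the first $b$ blocks. Let
$\calT(\bu|\by)$ be the orbit of $\bu$ under the permutations that fix $\by$. This {\it class}
consists of all inputs that have the same tail as $\bu$ and the same empirical distribution of
the pairs $(\bu[v],\by[v])$, $v\le b$. With $\kappa=|\calU|(|\calZ|+1)^{d_+}$, the number of
classes for a given $\by$ is at most
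\begin{equation}
\nu_n=\kappa^\ell(n+1)^{\kappa^\ell}.
\end{equation}
For an upper set $A$, let $\calT_A(\bu|\by)$ be the set of members of $\calT(\bu|\by)$ that agree
with $\bu$ on $A^c$. Its cardinality is a product of multinomial coefficients. Define
\begin{equation}
q_A=|\calT_A(\bu|\by)|\cdot Q_A(\bu),\qquad G_A=\frac{K_Aq_A}{\Lambda_A},\qquad
\rho(\bu,\by)=\frac{\max_{J:\,J\cap\Gamma\ne\emptyset}G_J}{\max_AG_A}.
\end{equation}
Here and below, $A$ and $J$ range over upper sets. Note that $G_\emptyset=1$, and that all these
quantities, as well as admissibility, are constant on each class. The proposed decoder computes
\begin{equation}
\label{dec}
\hat{m}=\arg\min_m\ \min_{\by\ \mathrm{a\ parsing\ of}\ \bz}\rho(\bu(m),\by),
\end{equation}
with any fixed rule for ties, and outputs $\hat{m}_\Gamma$.

\begin{theorem}
\label{main}
Consider the model of Section 3 and the decoder (\ref{dec}) with
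$\ell=\lfloor\ln n/(2\ln\kappa)\rfloor$. The following hold for all $n\ge n_0$, where $n_0$
depends only on the ensemble and on $\kappa$.
\begin{enumerate}
\item[(a)] For every channel with $\sigma\le n$ states and every initial distribution,
\begin{equation}
\label{ratio}
\Peu\le\left[\sigma^2(1+\Delta\ell)\right]^{n/\ell}e^{2\sqrt{n}\ln n}\cdot\Peo .
\end{equation}
In particular, $\Peu\doteq\Peo$ for every finite--state channel.
\item[(b)] With probability at least $1-1/n$, the code is such that the error probability of
(\ref{dec}) is at most $\exp\{n^{4/5}\}\Peu$, simultaneously for all channels with
$\sigma\le n^{1/8}$ states and all initial distributions.
\end{enumerate}
\end{theorem}

We comment on the statement before proving it. For fixed $\sigma$, the loss in the exponent is
$O(1/\ln n)$ when $\Delta=0$, and $O(\ln\ln n/\ln n)$ in general. It vanishes even if
$\sigma=n^{o(1)}$. Part (b) applies to any fixed number of receivers at once, by the union bound.

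For one layer, a fixed composition, no binning, $d_-=d_+=1$ and $\ell=1$, we have
$\rho\doteq\exp\{-n[\hat{I}-R]_+\}$, where $\hat{I}$ is the empirical mutual information. Thus,
(\ref{dec}) extends the MMI decoder. For two superimposed layers, $-\frac1n\ln\rho$ is,
asymptotically, a shifted and clipped version of the weak user's metric in \cite{AM18}. In
general, the metric uses the rates of {\it all} the messages. Through the maximum in its
denominator, it decides, separately for each candidate, which of the unwanted layers are to be
treated as noise. At the level of achievable rates, the optimality of decoding an appropriate
subset of the interferers on a memoryless channel is due to Bandemer, El Gamal and Kim
\cite{BEK15}.

The proof compares both error probabilities with a single quantity. Let
\begin{equation}
P^*(\bu)=\frac{B\,Q(\bu)}{\Lambda}\,\calI\{\bu\mbox{ is admissible}\},\qquad
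\Phi_\ell=\sum_{\bu,\by}P^*(\bu)W(\by|\bu)\rho(\bu,\by),
\end{equation}
so that $P^*$ is $Q$ conditioned on admissibility. Let $\calG$ be the event that every product
bin has a marked member. On $\calG$, every selected index tuple is marked, and by (C2),
\begin{equation}
\Pr\{\calG^c\}\le\epsilon_n=kM(2/3)^{n^2}.
\end{equation}

\begin{lemma}
\label{basic}
Fix $\by$ and a class $\calT$ on which $Q>0$. Let $A$ and $J$ be upper sets.
\begin{enumerate}
\item[(a)] $G_AG_J\le G_{A\cap J}G_{A\cup J}$.
\item[(b)] Let $A\subseteq J$. Given $\bw_{J^c}$, draw the layers of $J\setminus A$ according to
their kernels. The probability that the resulting $\bw_{A^c}$ is the restriction of a member of
$\calT$ is $q_J/q_A$ if $\bw_{J^c}$ is such a restriction, and zero otherwise.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} (a) We use the group--theoretic form of the submodularity of entropy
(cf.\ \cite{CY02}). Fix $\bu\in\calT$, and let $\Pi_A$ be the group of permutations that fix
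both $\by$ and $\bu_{A^c}$. Then $\calT_A(\bu|\by)$ is the orbit of $\bu$ under $\Pi_A$, and so
its size is $|\Pi_A|/|\Pi_\emptyset|$. Since $\Pi_A\cap\Pi_J=\Pi_{A\cap J}$ and
$\Pi_A\Pi_J\subseteq\Pi_{A\cup J}$,
\[
|\Pi_A|\cdot|\Pi_J|=|\Pi_A\cap\Pi_J|\cdot|\Pi_A\Pi_J|\le|\Pi_{A\cap J}|\cdot|\Pi_{A\cup J}|.
\]
The factors $K_j$ and $Q_j$ contribute equally to the two sides of the claimed inequality.
Finally, $\Lambda_A\Lambda_J\ge\Lambda_{A\cap J}\Lambda_{A\cup J}$, because $\Lambda_\tau\ge1$
and a cluster that meets $A\cap J$ meets both $A$ and $J$.

(b) For any upper set $A$, drawing its layers given $\bw_{A^c}$ produces a member of $\calT$
with probability $q_A$ if $\bw_{A^c}$ is the restriction of a member, and with probability zero
otherwise. Apply this to $J$, and compare with drawing first $J\setminus A$ and then $A$.
\hfill$\Box$

\begin{lemma}
\label{upper}
For every $\ell\le n$ and every channel,
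\begin{equation}
\Peu\le2^ka_n^{2k}\nu_n(1+\Delta\ell)^b\,\Phi_\ell+\epsilon_n.
\end{equation}
\end{lemma}

\noindent
{\it Proof.} Fix the transmitted $m$. For given $\bu$ and $\by$, let $\calE(\bu,\by)$ be the
event that there are a marked $i'$ with $m'_\Gamma\ne m_\Gamma$, and a parsing $\by'$ of the
concatenation of $\by$, such that $\rho(\bU(i'),\by')\le\rho(\bu,\by)$. On $\calG$, the selected
index tuples are marked, and so
\begin{equation}
\label{start}
\Peu\le\epsilon_n+\sum_i\sum_{\bu,\by}\Pr\{\bU(i)=\bu,\ i\mbox{ marked}\}\,W(\by|\bu)
\Pr\{\calE(\bu,\by)\,|\,\bU(i)=\bu,\ i\mbox{ marked}\},
\end{equation}
where $i$ ranges over the $B$ index tuples with messages $m$. The ranks are independent of the
codewords, hence
\begin{equation}
\label{law}
\sum_i\Pr\{\bU(i)=\bu,\ i\mbox{ marked}\}\le a_n^kP^*(\bu).
\end{equation}

We now bound the conditional probability in (\ref{start}). For a competitor $i'$, the set
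$J=\{j:\,i'_{\preceq j}\ne i_{\preceq j}\}$ is an upper set that meets $\Gamma$, and
$i'_{J^c}=i_{J^c}$. Fix $J$, a parsing $\by'$, and a class $\calT$ relative to $\by'$, on which
$Q>0$ and $\rho(\cdot,\by')\le\rho(\bu,\by)$. There are at most $2^k\nu_n(1+\Delta\ell)^b$ such
choices. In this paragraph and the next, $q$ and $G$ refer to $\calT$ and $\by'$. Let $A^*$
maximize $G_A$, and put $A=J\cap A^*$.

As in \cite{SMG16}, \cite{HM17}, we take the union bound over only some of the indices, namely,
over the at most $K_J/K_A$ values of $i'_{J\setminus A}$. Such a value determines $i'_{A^c}$.
It can be extended to a marked $i'$ with $\bU(i')\in\calT$ only if two independent events occur.
First, its codewords on $A^c$ must be the restriction of a member of $\calT$. The codewords in
$J\setminus A$ are not among those conditioned on, so by Lemma \ref{basic}(b), this has
probability at most $q_J/q_A$. Second, for every cluster that meets $J$ but not $A$, the rank of
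$i'_{L_\tau}$ must be at most $a_n/\Lambda_\tau$. These tuples $i'_{L_\tau}$ are determined by
$i'_{A^c}$ and differ from $i_{L_\tau}$, so this has probability at most
$a_n^k\Lambda_A/\Lambda_J$. Therefore, the probability that a competitor exists with the given
$(J,\by',\calT)$ is at most
\begin{equation}
a_n^k\,\frac{K_Jq_J\Lambda_A}{K_Aq_A\Lambda_J}
=a_n^k\,\frac{G_J}{G_{J\cap A^*}}
\le a_n^k\,\frac{G_{J\cup A^*}}{G_{A^*}}
\le a_n^k\rho(\bu,\by).
\end{equation}
The first inequality is Lemma \ref{basic}(a). The second holds because $J\cup A^*$ meets
$\Gamma$, so that the ratio is at most the value of $\rho(\cdot,\by')$ on $\calT$. Summing over
$(J,\by',\calT)$ and using (\ref{start}) and (\ref{law}) proves the lemma. \hfill$\Box$

\medskip\noindent
{\it Proof of Theorem \ref{main}.} We first check that $\epsilon_n$ is negligible. Since
$G_A\le K$ for all $A$ and $G_{[k]}\ge KQ(\bu)/\Lambda$, we have
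$\rho(\bu,\by)\ge P^*(\bu)/B$. Thus,
\begin{equation}
\label{floor}
\Phi_\ell\ge\frac1B\sum_{\bu}P^*(\bu)^2\ge\frac{1}{B|\calU|^n}.
\end{equation}
For our $\ell$ and $\sigma\le n$, we also have $\sigma^{2b}\le e^{O(n)}$, whereas
$\epsilon_n\le e^{-n^2/3}$ for large $n$. Part (a) now follows from Lemma \ref{upper} and from
Theorem \ref{lower} of the next section, because $\nu_n\le\sqrt{n}(n+1)^{\sqrt{n}}$ and $a_n$
is polynomial in $n$. Part (b) is proved in Subsection A.2. \hfill$\Box$

\section{A Matching Lower Bound for the ML Decoder}

The following bound holds for every channel of Section 3, at all rates.

\begin{theorem}
\label{lower}
There is a constant $c_k>0$, depending only on $k$, such that for every $\ell\le n$ and every
channel with $\sigma$ states,
\begin{equation}
\Peo\ge c_ka_n^{-k}\sigma^{-2b}\,\Phi_\ell-\epsilon_n.
\end{equation}
\end{theorem}

\noindent
{\it Proof.} The proof has four steps.

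{\it Step 1: a genie.} Let $\bs=(s_0,\ldots,s_b)$ be the states at times $0,\ell,\ldots,b\ell$,
and let $W_\ell$ be the transition law of one block. Then
\begin{equation}
\label{product}
W(\by,\bs|\bu)=p(s_0)\left[\prod_{v=1}^bW_\ell(\by[v],s_v|\bu[v],s_{v-1})\right]
W(\by[b+1]\,|\,\bu[b+1],s_b).
\end{equation}
Let $\calT'$ be the orbit of $\bu$ under the permutations that fix both $\by$ and the sequence
of pairs $(s_{v-1},s_v)$, $v\in[b]$. Then $\calT'\subseteq\calT(\bu|\by)$, and (\ref{product})
is constant on $\calT'$. We denote this constant by $W(\by,\bs|\calT')$. Define $q'_A$ like
$q_A$, with $\calT'$ in place of $\calT(\bu|\by)$. There are at most $\sigma^{2b}$ sequences of
pairs, so the subgroup of $\Pi_A$ that fixes one of them has index at most $\sigma^{2b}$.
Consequently,
\begin{equation}
\label{index}
q'_A\ge\sigma^{-2b}q_A.
\end{equation}

Reveal $(\by,\bs,\calT')$ to the decoder, which can only help it. For a given code, let $N$ be
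the number of $m$ with $\bu(m)\in\calT'$, and let $N_\mu$ be the number of those with
$m_\Gamma=\mu$. These $N$ message tuples are equally likely a posteriori. The smallest possible
error probability is therefore
\begin{equation}
\label{genie}
\frac1M\sum_{\by,\bs,\calT'}W(\by,\bs|\calT')\left(N-\max_\mu N_\mu\right)
\ge\frac1{2M}\sum_{\by,\bs,\calT'}W(\by,\bs|\calT')\,\frac{N^2-\sum_\mu N_\mu^2}{N},
\end{equation}
where $0/0=0$. Let $\tilde{N}$ be the number of marked index tuples with codewords in $\calT'$.
Let $X$ be the number of ordered pairs $(i,i')$ of such tuples that are both selected and have
$m_\Gamma\ne m'_\Gamma$. Put
\[
\Xi=\frac1M\sum_{\by,\bs,\calT'}W(\by,\bs|\calT')\,\frac{X}{\tilde{N}}.
\]
Always, $X\le N^2-\sum_\mu N_\mu^2$, and on $\calG$, $N\le\tilde{N}$. Hence on $\calG$, the
right--hand side of (\ref{genie}) is at least $\Xi/2$. Also, $X\le N\tilde{N}$, which gives
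$\Xi\le1$ for every code. Thus,
\begin{equation}
\label{xi}
\Peo\ge\tfrac12\bE\{\Xi\}-\epsilon_n.
\end{equation}
From now on, fix $(\by,\bs,\calT')$ with $P^*(\calT')>0$. The quantities $q_A$, $G_A$ and $\rho$
refer to the class $\calT$ that contains $\calT'$. All members of $\calT$ are admissible.

{\it Step 2: the dominant kind of error.} Among the upper sets that meet $\Gamma$ and maximize
$G_J$, let $J$ be minimal under inclusion. We claim that:
\begin{enumerate}
\item[(i)] every $\preceq$--minimal element $j$ of $J$ has $K_j\ge2$;
\item[(ii)] every cluster that meets $J$ contains some $j\in J$ with $M_j\ge2$.
\end{enumerate}
Recall that $M_j\ge2$ on $\Gamma$. If (i) fails at $j$, then $J'=J\setminus\{j\}$ is an upper set
that meets $\Gamma$. We have $K_{J'}=K_J$, $\Lambda_{J'}\le\Lambda_J$ and, by Lemma
\ref{basic}(b), $q_{J'}\ge q_J$. So $G_{J'}\ge G_J$, a contradiction. If (ii) fails at $L_\tau$,
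then $J'=J\setminus L_\tau$ is an upper set that meets $\Gamma$, with
$K_J=B_{J\cap L_\tau}K_{J'}$ and $\Lambda_J=\Lambda_\tau\Lambda_{J'}$. By Lemma \ref{basic}(b),
$q_J/q_{J'}$ is at most the probability that drawing the layers of $J\cap L_\tau$ completes an
admissible tuple of this cluster. By (C1), this is at most $\Lambda_\tau/B_{J\cap L_\tau}$.
Again $G_{J'}\ge G_J$, a contradiction.

Call a pair $(i,i')$ {\it proper} if $i'_{J^c}=i_{J^c}$ and, for every $j\in J$, we have
$m'_j\ne m_j$ when $M_j\ge2$, and $l'_j\ne l_j$ when $M_j=1<B_j$. There are at least
$2^{-k}KK_J$ proper pairs, and each has $m'_\Gamma\ne m_\Gamma$. By (i),
$\{j:\,i'_{\preceq j}\ne i_{\preceq j}\}=J$. By (ii), in every cluster that meets $J$, the tuples
$i_{L_\tau}$ and $i'_{L_\tau}$ lie in different product bins. In all other clusters, they
coincide.

{\it Step 3: one proper pair.} Let $\eta=1/(8k\cdot4^k)$. For a proper pair, let $\calF$ be the
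event that $\bU(i),\bU(i')\in\calT'$, and that for every $\tau$, the ranks of $i_{L_\tau}$ and
$i'_{L_\tau}$ are at most $\eta/\Lambda_\tau$. On $\calF$, both $i$ and $i'$ are marked. By
(\ref{index}),
\begin{equation}
\label{prF}
\Pr\{\calF\}\ge\eta^{2k}\,\frac{Q(\calT')\,q'_J}{\Lambda\Lambda_J}
\ge\eta^{2k}\sigma^{-2b}\,\frac{Q(\calT')\,q_J}{\Lambda\Lambda_J}.
\end{equation}
Condition on $\calF$ and on the values of $\bU(i)$ and $\bU(i')$. For an index tuple $h$, let
\[
A(h)=\left\{j:\ h_{\preceq j}\notin\{i_{\preceq j},i'_{\preceq j}\}\right\}.
\]
This is an upper set. The codewords of $h$ outside $A(h)$ are fixed by the conditioning, and
those inside $A(h)$ are still drawn according to their kernels. In the clusters that meet $A(h)$,
the ranks of $h$ are unaffected by the conditioning. For $j\notin A(h)$, we have
$h_j\in\{i_j,i'_j\}$, so at most $2^kK_A$ tuples have $A(h)=A$. By Lemma \ref{basic}(b), each of
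them has its codewords in $\calT$ with probability at most $q_A$. Hence
\begin{equation}
\label{count}
\bE\{\tilde{N}|\calF\}\le\sum_A2^kK_Aq_A\frac{a_n^k}{\Lambda_A}\le4^ka_n^k\max_AG_A.
\end{equation}

Next, we show that $i$ and $i'$ are likely to be selected. Call another member of the product bin
of $i_{L_\tau}$ a {\it rival} if its codewords are admissible and its rank is at most
$\eta/\Lambda_\tau$. By Step 2, the other members of this bin differ also from $i'_{L_\tau}$, so
their ranks are unaffected by the conditioning. Classify them, as above, by an upper set
$A\subseteq L_\tau$. At most $2^kB_A$ of them correspond to a given $A$, and by (C1), each of these
is admissible with probability at most $\Lambda_\tau/B_A$. The expected number of rivals is thus at
most $4^k\eta$. The same holds for $i'_{L_\tau}$. At most $2k$ product bins are involved, so the
probability that any rival exists is at most $2k\cdot4^k\eta=1/4$. If none exists, then $i$ and $i'$
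are both selected. By (\ref{count}) and Markov's inequality, we conclude that
\begin{equation}
\label{half}
\Pr\left\{i\mbox{ and }i'\mbox{ are selected},\ \tilde{N}\le4^{k+1}a_n^k\max_AG_A\ \Big|\ \calF\right\}
\ge\frac12 .
\end{equation}

{\it Step 4: summation.} Summing over the proper pairs and using (\ref{prF}) and (\ref{half}),
\begin{eqnarray}
\bE\left\{\frac{X}{\tilde{N}}\right\}&\ge&2^{-k}KK_J\cdot
\eta^{2k}\sigma^{-2b}\frac{Q(\calT')q_J}{\Lambda\Lambda_J}\cdot
\frac{1}{2\cdot4^{k+1}a_n^k\max_AG_A}\nonumber\\
&=&2c_ka_n^{-k}\sigma^{-2b}\,MP^*(\calT')\,\rho,
\end{eqnarray}
where $c_k=\eta^{2k}2^{-3k-4}$, and where we used $KQ(\calT')/\Lambda=MP^*(\calT')$ and
$G_J/\max_AG_A=\rho$. Substituting this into (\ref{xi}) and using
$\sum_{\bs}W(\by,\bs|\bu)=W(\by|\bu)$ proves the theorem. \hfill$\Box$

\section{The Exact Random Coding Exponent}

In this section, all clusters are of fixed composition, and $P=\prod_\tau P_\tau$. Consider
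distributions $F$ of a quadruple $(S,U^\ell,Y,S')$, consisting of a state, an input block, an
output word and the next state. Call $F$ {\it feasible} if $F_S=F_{S'}$ and, for every $\tau$,
the marginal of $U_{L_\tau}$, averaged over the $\ell$ positions, is $P_\tau$. Define
\begin{equation}
g_A(F)=\frac{H_F(U_A^\ell|U_{A^c}^\ell,Y)}{\ell}
+\sum_{j\in A}\left[R_j+r_j-H_P(U_j|U_{\an(j)})\right]
-\sum_{\tau:\,L_\tau\cap A\ne\emptyset}\lambda(L_\tau)
\end{equation}
and
\begin{equation}
\label{El}
E_\ell=\min_{F\ \mathrm{feasible}}\left\{\frac{D(F_{U^\ell YS'|S}\|P^\ell\times W_\ell|F_S)}{\ell}
+\max_Ag_A(F)-\max_{J:\,J\cap\Gamma\ne\emptyset}g_J(F)\right\}.
\end{equation}

\begin{theorem}
\label{exponent}
Suppose that under i.i.d.\ inputs with distribution $P$, the state process is an irreducible,
aperiodic Markov chain. Then the limit $E=\lim_{n\to\infty}[-\frac1n\ln\Peo]$ exists, it is
achieved by the decoder of Theorem \ref{main}, and for every $\ell\ge1$,
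\begin{equation}
\label{sandwich}
E_\ell-\frac{\ln(1+\Delta\ell)}{\ell}\le E\le E_\ell+\frac{2\ln\sigma}{\ell}.
\end{equation}
In particular, $E=E_1$ for a discrete memoryless channel.
\end{theorem}

\noindent
{\it Proof.} In Subsection A.3, we show that $\Phi_\ell\doteq e^{-nE_\ell}$ for fixed $\ell$.
For fixed $\ell$, $\nu_n$ is polynomial in $n$, and by (\ref{floor}), $\epsilon_n$ is negligible.
Since $\Peo\le\Peu$, Lemma \ref{upper} and Theorem \ref{lower} place both the lower and the upper
limit of $-\frac1n\ln\Peo$ in the interval given by (\ref{sandwich}). The length of this interval
tends to zero as $\ell\to\infty$, so the limit exists. It is achieved universally by Theorem
\ref{main}(a). \hfill$\Box$

\medskip
Let us apply this to Marton's scheme. There is one cluster with three layers, labeled $0,1,2$,
where $0\prec1$ and $0\prec2$. The channel input is a function of $U=(U_0,U_1,U_2)$. We take
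$r_0=0$, and the covering requirement becomes
\begin{equation}
\lambda=r_1+r_2-I_P(U_1;U_2|U_0)>0.
\end{equation}
Receiver 1 has $\Gamma=\{1\}$ or $\Gamma=\{0,1\}$. The nonempty upper sets are $\{1\}$, $\{2\}$,
$\{1,2\}$ and $\{0,1,2\}$, and all but $\{2\}$ meet $\Gamma$. Substitution into (\ref{El}) gives
the following.

\begin{corollary}
On a discrete memoryless broadcast channel, the exact random coding exponent of Marton's ensemble
at receiver 1, under ML decoding, is
\begin{equation}
\label{marton}
E=\min_{F_{Y|U}}\left\{D(F_{Y|U}\|W|P)+\Big[[g_2]_+-\max\{g_1,g_{12},g_{012}\}\Big]_+\right\},
\end{equation}
where
\begin{align*}
g_1&=R_1-r_2-I_F(U_1;Y|U_0,U_2), & g_{12}&=R_1+R_2-I_F(U_1,U_2;Y|U_0),\\
g_2&=R_2-r_1-I_F(U_2;Y|U_0,U_1), & g_{012}&=R_0+R_1+R_2-I_F(U_0,U_1,U_2;Y).
\end{align*}
\end{corollary}

By Lemma \ref{upper} and Theorem \ref{lower}, the decoder (\ref{dec}) with $\ell=1$ is here within
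a polynomial factor of the ML decoder.

In the usual analysis of Marton's scheme, including that of \cite{LYV19}, receiver 1 ignores the
codebook of user 2. In fixed composition form, the resulting bound $E_{\mathrm{N}}$ is
(\ref{marton}) with the expression inside the outer $[\cdot]_+$ replaced by
\begin{equation}
\label{tin}
\min\{I_F(U_1;Y|U_0),\ I_F(U_0,U_1;Y)-R_0\}-R_1-r_1=g_2-\max\{g_{12},g_{012}\}.
\end{equation}
By the chain rule, $g_{12}-g_1-g_2=\lambda+I_F(U_1;U_2|U_0,Y)>0$. It follows that our expression
equals (\ref{tin}) when $g_2\ge0$, and is strictly larger when $g_2<0$. Hence
$E\ge E_{\mathrm{N}}$. To see that the inequality can be strict, let $U_0$ be constant, $R_0=0$ and
$Y=(U_1,U_2)$, so that only $F_{Y|U}=W$ has finite divergence. If $R_1+r_1\le H_P(U_1)$ and
$R_2<r_1+H_P(U_2|U_1)$, then
\[
E=E_{\mathrm{N}}+\min\{\lambda,\ r_1+H_P(U_2|U_1)-R_2\}>E_{\mathrm{N}}.
\]

\section{Summary and Conclusion}

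We have shown that for codes built from superposition and binning, the average error probability
is governed by one ratio of expected counts. Minimizing this ratio gives a decoder that is universal
for all finite--state channels, with or without insertions and deletions, whichever messages the
receiver wants. Averaging the same ratio gives the exact random coding exponent, and in particular,
that of Marton's scheme.

These results concern the given ensembles. They do not determine the reliability function of a
network. Indeed, Marton's single--letter region was recently shown to fall short of the capacity region
for some broadcast channels \cite{HLL26}. Also, like the ML decoder, the decoder (\ref{dec}) searches
over all messages, and we have not addressed computational efficiency.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A.1 Fixed Composition Clusters Satisfy (C1) and (C2)}

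For a lower set $O\subseteq L_\tau$, let $\pi_O$ be the probability that the codewords of a given index
tuple have, on $O$, the joint type prescribed by $P_\tau$. By the method of types,
$B_O\pi_O\doteq e^{n\lambda(O)}$. If $O\subseteq O_\tau$, then $B_O=\pi_O=1$, because $O_\tau$ is totally
ordered. For every other $O$, $B_O\pi_O$ grows exponentially. By permutation invariance, every $\bu_O$ of
the prescribed type is completed to an admissible tuple with the same probability, $\pi_{L_\tau}/\pi_O$.
For any other $\bu_O$, this probability is zero. With $A=L_\tau\setminus O$ and $n$ large,
\[
B_A\,\frac{\pi_{L_\tau}}{\pi_O}=\frac{\Lambda_\tau}{B_O\pi_O}\le\Lambda_\tau,
\]
which is (C1).

Condition (C2) is trivial if $O_\tau=L_\tau$. Otherwise, $\Lambda_\tau\ge a_n$ for large $n$, and we apply
the second moment argument of \cite{EM81} in $n^2$ independent trials. For every $j$ with $r_j>0$, choose
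$n^2$ disjoint sets of bin indices, each of size $B'_j=\lfloor B_j/n^2\rfloor\ge B_j/(2n^2)$. For the other
layers, put $B'_j=1$. Trial $v$ uses the $v$--th set in each layer with $r_j>0$. Different trials share only
the codewords of $O_\tau$. We condition on these codewords, which makes the trials independent and, by
symmetry, does not change $\pi_O$ for $O\supseteq O_\tau$.

Let $N$ be the number of marked tuples in one trial. Since $B'_O\ge B_O/a_n$ for every $O$, we have
$\bE N=a_nB'_{L_\tau}/B_{L_\tau}\ge1$. Two distinct tuples in the trial share exactly the codewords of some
lower set $O\supseteq O_\tau$. There are at most $(B'_{L_\tau})^2/B'_O$ such ordered pairs, and both members
are marked with probability $(a_n/\Lambda_\tau)^2\pi_{L_\tau}^2/\pi_O$. Thus,
\begin{equation}
\frac{\bE\{N^2\}}{(\bE N)^2}\le\frac{1}{\bE N}+\sum_{O\supseteq O_\tau}\frac{1}{B'_O\pi_O}\le2+o(1).
\end{equation}
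For large $n$, each trial therefore succeeds with probability at least $1/3$, and (C2) follows.

\subsection*{A.2 Proof of Theorem \ref{main}(b)}

As in \cite{FL98}, we apply Markov's inequality to sub--exponentially many quantities. By adding unused
states, we may assume that every channel under consideration has the state set $[\sigma_n]$, where
$\sigma_n=\lfloor n^{1/8}\rfloor$. For a code $\calC$, let $e_{\calC}(\bu,\by)$ be the fraction of message
tuples $m$ such that $\bu(m)=\bu$ and the decoder does not output $m_\Gamma$ on the concatenation of $\by$.
This function does not depend on the channel, and the error probability of $\calC$ is
$\sum_{\bu,\by,\bs}W(\by,\bs|\bu)e_{\calC}(\bu,\by)$.

Only triples $(\bu,\by,\bs)$ in which $\by[b+1]$ has length at most $d_+\ell$ contribute. Partition them into
cells according to $s_0$, $s_b$, the two tails, and the empirical distribution of
$(s_{v-1},\bu[v],\by[v],s_v)$, $v\in[b]$. By (\ref{product}), $W(\by,\bs|\bu)$ is constant on each cell, for
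every channel. The number of cells is at most
\[
\omega_n=\sigma_n^2\kappa^\ell(n+1)^{\sigma_n^2\kappa^\ell}=\exp\{O(n^{3/4}\ln n)\}.
\]
With probability at least $1-1/n$, the sum of $e_{\calC}$ over every cell is at most $n\omega_n$ times its
expectation. Such a code has error probability at most $n\omega_n\Peu$ on all the channels, and
$n\omega_n\le\exp\{n^{4/5}\}$ for large $n$.

\subsection*{A.3 The Exponential Rate of $\Phi_\ell$}

Fix $\ell$. Write $D(F)$ for the divergence in (\ref{El}), and $\psi(F)$ for the difference between the two
maxima. The function $\psi$ is continuous, and $D$ is convex and lower semicontinuous. Let $\hat{F}$ be the
empirical distribution of $(s_{v-1},\bu[v],\by[v],s_v)$, $v\in[b]$. For admissible $\bu$, the method of types
gives, uniformly, $\ln G_A=ng_A(\hat{F})+O(\ln n)$. The distribution $P^*$ is the i.i.d.\ law $P^n$ conditioned
on admissibility, an event whose probability is at least inverse polynomial in $n$. Hence, under
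i.i.d.\ inputs,
\begin{equation}
\label{iid}
\Phi_\ell\doteq\bE\left\{\calI\{\bU\mbox{ is admissible}\}\,e^{-n\psi(\hat{F})}\right\}.
\end{equation}

For the upper bound, a change of measure to the Markov chain with kernel $F_{U^\ell YS'|S}$ and initial
distribution $p$ gives $\Pr\{\hat{F}=F\}\le e^{-bD(F)}$. There are polynomially many values of $\hat{F}$. For
admissible inputs, they satisfy the feasibility constraints within $O(1/n)$, so all their limit points are
feasible. Compactness and lower semicontinuity now yield
$\liminf_n[-\frac1n\ln\Phi_\ell]\ge E_\ell$.

For the lower bound, let $F_0$ be the stationary distribution of one quadruple under i.i.d.\ inputs. It is
feasible and $D(F_0)=0$, so $E_\ell<\infty$. Let $F$ achieve $E_\ell$, fix $\delta\in(0,1)$, and put
$F^\delta=(1-\delta)F+\delta F_0$. Then $F^\delta$ is feasible, $D(F^\delta)\le D(F)$, and the kernel of
$F^\delta$ has the same support as $P^\ell\times W_\ell$. By the hypothesis of Theorem \ref{exponent}, this
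kernel defines an irreducible chain on the states, whose stationary distribution is $F^\delta_S$. The ergodic
theorem and a change of measure show that for every $\xi>0$, the empirical distribution of the first
$\lfloor(1-\delta)b\rfloor$ quadruples is within $\xi$ of $F^\delta$ with probability at least
$\exp\{-bD(F)-o(n)\}$.

If $\xi$ is small enough relative to $\delta$ and $n$ is large, then on this event, each letter $u_{L_\tau}$
has appeared at most $nP_\tau(u_{L_\tau})$ times so far. The remaining $\delta n+O(1)$ inputs, which are
independent of the past, then complete an admissible sequence with probability at least
$P_{\min}^{\delta n+O(1)}$, where $P_{\min}$ is the smallest positive value of $P$. Whatever the remaining
outputs and states are, $\hat{F}$ is within $\xi+O(\delta)$ of $F$. Substituting into (\ref{iid}), and letting
$n\to\infty$, then $\xi\to0$, and then $\delta\to0$, we obtain
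$\limsup_n[-\frac1n\ln\Phi_\ell]\le D(F)/\ell+\psi(F)=E_\ell$.

\end{document}
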